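\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}

\title[Partition class polynomials modulo $2$]{On partition class polynomials modulo $2$ and a theorem of Mertens and Rolen}
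\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruinier and Ono expressed the partition function as a trace of singular moduli of a non-holomorphic modular function. Mertens and Rolen proved that the associated class polynomials are irreducible and that their splitting fields are ring class fields. We give a short proof of this theorem which uses no analytic estimates and no machine computation, and which treats all discriminants at once. It shows that the singular moduli are already distinct modulo a prime above $2$.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{partition function} $p(n)$ counts the ways of writing $n$ as a sum of positive integers, disregarding order. Hardy and Ramanujan \cite{HR} determined its asymptotic growth, and Rademacher \cite{Rademacher} turned their expansion into a convergent infinite series.

Bruinier and Ono \cite{BO} discovered a finite formula. For $\tau=u+iv$ in the upper half-plane $\bbH$, put $q:=e^{2\pi i\tau}$ and $\eta_m:=\eta(m\tau)$, where $\eta$ is Dedekind's eta function. With $E_2$ the normalized Eisenstein series of weight $2$, let
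\[F:=\frac{E_2(\tau)-2E_2(2\tau)-3E_2(3\tau)+6E_2(6\tau)}{2(\eta_1\eta_2\eta_3\eta_6)^2}=q^{-1}-10-29q-\cdots.\]
This is a weakly holomorphic form of weight $-2$ on $\Gamma_0(6)$, and
\[P:=-\frac{1}{2\pi i}\frac{\partial F}{\partial\tau}-\frac{F}{2\pi v}\]
is $\Gamma_0(6)$-invariant. For $n\geq1$ and $\delta:=1-24n$, let $\calQ_\delta$ be the set of $\Gamma_0(6)$-classes of positive definite integral binary quadratic forms $Q=[a,b,c]$ of discriminant $\delta$ with $6\mid a$ and $b\equiv1\pmod{12}$. In terms of the points $\tau_Q:=(-b+\sqrt\delta)/(2a)\in\bbH$, the formula reads
\[p(n)=\frac1{24n-1}\sum_{Q\in\calQ_\delta}P(\tau_Q).\]
The subset $\calP_\delta\subseteq\calQ_\delta$ of primitive classes gives rise to the class polynomial
\[\widehat H_\delta(x):=\prod_{Q\in\calP_\delta}\bigl(x-P(\tau_Q)\bigr).\]

The question of its irreducibility was raised in \cite{BO}, studied numerically by Bruinier, Ono, and Sutherland \cite{BOS}, and answered by Mertens and Rolen \cite{MR}. Their proof first shows that the roots are conjugate, using a formula of Masser and a theorem of Schertz. It then locates a simple root for $n\geq54$ by explicit estimates for Maass--Poincar\'e series, and it relies on Sutherland's tables for smaller $n$. Subsequently, Braun, Buck, and Girsch \cite{BBG} gave irreducibility criteria for other non-holomorphic modular functions, and Spence \cite{Spence} studied the degrees of such singular moduli in level one. Here we reprove the theorem of Mertens and Rolen by reduction modulo $2$, in the following slightly stronger form.

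\begin{theorem}\label{main}
Let $n\geq1$ and write $\delta=1-24n=t^2d$, where $d$ is a fundamental discriminant. Let $\Omega_t$ be the ring class field of conductor $t$ of $K:=\Q(\sqrt d)$. Then $\widehat H_\delta(x)$ lies in $\Q[x]$, it is irreducible over $\Q$, and its splitting field over $\Q$ is $\Omega_t$. Furthermore, its coefficients have odd denominators, and its reduction modulo $2$ has no repeated root.
\end{theorem}

\begin{remark*}
The last assertion is the addition to \cite{MR}, and it drives the proof. For example, $\widehat H_{-23}(x)=x^3-23x^2+\frac{3592}{23}x-419$ (see \cite{BO}) reduces to $x^3+x^2+1$. In general, modulo a suitable prime above $2$ we show that
\[P(\tau_Q)\equiv y(\tau_Q)+y(\tau_Q)^{-1}\]
for a Hauptmodul $y$ of $\Gamma_0(6)$, and that the right-hand sides are distinct. Both facts, as well as the Galois action on the numbers $P(\tau_Q)$, come from one modular equation of degree $2$. From the theory of complex multiplication we quote only classical results about holomorphic functions.
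\end{remark*}

Section \ref{Prelim} contains the modular equation and the facts we need about Heegner points. Theorem \ref{main} is proved in Section \ref{Irr}.

\section*{Acknowledgements}
\noindent Several ideas are borrowed. The plan of proving first that the roots are conjugate and then that they are distinct is that of \cite{MR}. Evaluating a non-holomorphic function at CM points by differentiating a modular equation is the idea behind Masser's formula \cite[Appendix I]{Masser}. The $2$-integrality of $P(\tau_Q)$, which we recover along the way, is due to Larson and Rolen \cite{LR}. Our congruence was suggested by Katz's principle \cite{Katz} that non-holomorphic and $p$-adic derivatives agree at ordinary CM points, although the proof does not use it. The closest work modulo $2$ is that of Ono \cite{OnoParity} on holomorphic singular moduli, which we discuss after Lemma \ref{separation}.

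\section{Preliminaries}\label{Prelim}

\subsection{A modular equation}
Write $\theta:=\frac1{2\pi i}\frac{\partial}{\partial\tau}$. The raising operator $R:=\theta+\frac1{2\pi v}$ intertwines the slash actions of weights $-2$ and $0$, and $P=-RF$. We use the modular functions
\[y:=\frac{\eta_2^8\eta_3^4}{\eta_1^4\eta_6^8}=q^{-1}+4+6q+\cdots\qquad\text{and}\qquad g:=\frac{\eta_1^{12}}{\eta_3^{12}}\]
for $\Gamma_0(6)$ and $\Gamma_0(3)$, respectively. The identities \eqref{eta} and \eqref{modeq} below are classical (see \cite{Maier}).

\begin{lemma}\label{identities}
The function $y$ has degree one on $X_0(6)$, and
\begin{gather}
y-1=\frac{\eta_2^3\eta_3^9}{\eta_1^3\eta_6^9},\qquad y-9=\frac{\eta_1^5\eta_3}{\eta_2\eta_6^5},\label{eta}\\
g(\tau)=y\left(\frac{y-9}{y-1}\right)^2,\qquad g(2\tau)=y^2\,\frac{y-9}{y-1},\label{modeq}\\
F=-\frac{y^2-18y+9}{\theta y}.\label{Fy}
\end{gather}
Moreover, $P(-\frac1{6\tau})=P(\tau)$.
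\end{lemma}

\begin{proof}
We use the standard criterion \cite[Theorems 1.64 and 1.65]{OnoWeb}. A quotient $\prod_{m\mid6}\eta_m^{r_m}$ of weight $0$ is modular for $\Gamma_0(6)$ if $24$ divides $\sum mr_m$ and $\sum\frac6mr_m$, and $\prod m^{r_m}$ is a square. For $c\mid6$, its order at the cusp $1/c$ is $\frac1{4c}\sum\gcd(c,m)^2r_m/m$. Thus $y$ and the two quotients in \eqref{eta} each have a single pole on $X_0(6)$, at $\infty$. Their expansions begin with $q^{-1}+4$, $q^{-1}+3$, and $q^{-1}-5$. This proves the first claim and \eqref{eta}, and multiplying eta quotients gives \eqref{modeq}.

The numerator of $F$ is a holomorphic modular form, and its denominator has a simple zero at each cusp. Since $\theta y$ vanishes at the cusps other than $\infty$, the function $F\theta y$ is a polynomial in $y$. Both $-F\theta y$ and $y^2-18y+9$ equal $q^{-2}-10q^{-1}-35+O(q)$, which proves \eqref{Fy}.

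Finally, with $s:=y-9$ we can write \eqref{Fy} as $F=(72/s-s)/(\theta s/s)$. The law $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ gives $s(-\frac1{6\tau})=72/s(\tau)$. Hence the Fricke involution of level $6$ changes the signs of both $72/s-s$ and $\theta s/s$. It therefore fixes $F$, and so also $P$.
\end{proof}

We now differentiate \eqref{modeq} twice. Put
\[\lambda(y):=\frac{(y+3)^2}{y(y-1)(y-9)},\qquad \mu(y):=\frac{(y-3)^2}{y(y-1)(y-9)},\]
and let $G:=g/\theta g$ and $C:=RG$. Since $G$ is a meromorphic form of weight $-2$ on $\Gamma_0(3)$, the function $C$ is $\Gamma_0(3)$-invariant.

\begin{lemma}\label{derivative}
If $\tau\in\bbH$ and $y=y(\tau)\neq\pm3$, then $C(\tau)$ and $C(2\tau)$ are finite, and
\begin{gather}
\lambda(y)C(\tau)-2\mu(y)C(2\tau)=\frac{12}{y^2-9},\label{recursion}\\
P(\tau)=2y-18+(y^2-18y+9)\left(2\mu(y)C(2\tau)+\frac{\mu'(y)}{\mu(y)}\right).\label{Py}
\end{gather}
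\end{lemma}

\begin{proof}
The two rational functions of $y$ in \eqref{modeq} have logarithmic derivatives $\lambda$ and $2\mu$. Therefore
\[\frac1{\theta y}=\lambda(y)G(\tau)=\mu(y)G(2\tau).\]
As $y$ has degree one and $\Gamma_0(6)$ has no elliptic points, $\theta y$ has no zero on $\bbH$. Hence $G$ is holomorphic at $\tau$ and at $2\tau$. Now apply $R$, using the rules
\[R\bigl(f(y)H\bigr)=f(y)\,RH+f'(y)\,H\,\theta y\qquad\text{and}\qquad R\bigl(G(2\tau)\bigr)=2C(2\tau),\]
where $f$ is any rational function and $H$ is meromorphic. We obtain
\[R\left(\frac1{\theta y}\right)=\lambda(y)C(\tau)+\frac{\lambda'(y)}{\lambda(y)}=2\mu(y)C(2\tau)+\frac{\mu'(y)}{\mu(y)}.\]
Since $\mu'/\mu-\lambda'/\lambda=\frac2{y-3}-\frac2{y+3}$, this gives \eqref{recursion}. Applying the first rule to \eqref{Fy}, with $H=1/\theta y$, then gives \eqref{Py}.
\end{proof}

\subsection{Heegner points}
Let $\omega:=(-1+\sqrt\delta)/2$, so that $\calO:=\Z[\omega]$ is the order of conductor $t$ in $K$. Since $\omega^2+\omega+6n=0$, we have $2\calO=\fp\bar\fp$ and $3\calO=\fq\bar\fq$, where $\fp:=(2,\omega)$ and $\fq:=(3,\omega)$. These four prime ideals are distinct and invertible.

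The points of $Y_0(N):=\Gamma_0(N)\backslash\bbH$ are the homothety classes of pairs of lattices $L\subset L'$ with $L'/L$ cyclic of order $N$, where $\tau$ corresponds to $(\Z\tau+\Z,\Z\tau+\frac1N\Z)$. For an invertible fractional $\calO$-ideal $\fa$ and $\fr\in\{\fq,\bar\fq\}$, define the \emph{Heegner point}
\[[\fa,\fr]:=\bigl(\fa,(\fp\fr)^{-1}\fa\bigr)\in Y_0(6).\]
This point determines, and is determined by, the ideal $\fr$ and the class of $\fa$. Let $\calS$ be the finite set of all these points, and let $\calS^+$ be the half on which $\fr=\fq$.

The map $Q\mapsto\tau_Q$ is a bijection from $\calP_\delta$ to $\calS^+$. Indeed, $\calP_\delta$ represents each $\mathrm{SL}_2(\Z)$-class of primitive positive definite forms of discriminant $\delta$ exactly once \cite[Proposition, p.~505]{GKZ}, so $\fa=\Z\tau_Q+\Z$ runs once through the class group of $\calO$. Also $a\tau_Q-\omega\in6\Z$ and $6\mid a$, so $\fp\fq=(6,a\tau_Q)$ multiplies $\Z\tau_Q+\frac16\Z$ into $\fa$. Comparing indices, we see that $\tau_Q$ represents $[\fa,\fq]$.

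Whenever $\tau$ represents $[\fa,\fr]$, we scale $\fa$ so that $\fa=\Z\tau+\Z$. A cyclic group has at most one subgroup of each order, so
\begin{equation}\label{lattices}
\Z\tau+\tfrac1m\Z=\fm^{-1}\fa\qquad(m\mid6),
\end{equation}
where $\fm$ is the divisor of $\fp\fr$ of norm $m$. We define two permutations of $\calS$ by
\[\phi[\fa,\fr]:=[\fp^{-1}\fa,\fr]\qquad\text{and}\qquad\iota[\fa,\fr]:=[\fr^{-1}\fa,\bar\fr].\]

\begin{lemma}\label{maps}
If $\tau$ represents $z\in\calS$ and $f$ is $\Gamma_0(3)$-invariant, then $f(2\tau)=f(\phi z)$ and $f(-\frac1{3\tau})=f(\iota z)$.
\end{lemma}

\begin{proof}
By \eqref{lattices}, the image of $z=[\fa,\fr]$ in $Y_0(3)$ is $(\fa,\fr^{-1}\fa)$. After scaling by $\frac12$ and by $\tau$, respectively, the pairs in $Y_0(3)$ attached to $2\tau$ and $-\frac1{3\tau}$ are
\begin{align*}
\bigl(\Z\tau+\tfrac12\Z,\ \Z\tau+\tfrac16\Z\bigr)&=\bigl(\fp^{-1}\fa,\ \fr^{-1}\fp^{-1}\fa\bigr),\\
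\bigl(\Z\tau+\tfrac13\Z,\ \tfrac13(\Z\tau+\Z)\bigr)&=\bigl(\fr^{-1}\fa,\ \bar\fr^{-1}\fr^{-1}\fa\bigr).
\end{align*}
These are the images of $\phi z$ and $\iota z$.
\end{proof}

\subsection{Complex multiplication}
The Artin map identifies the class group of $\calO$ with $\Gal_\delta:=\Gal(\Omega_t/K)$. If $\sigma$ corresponds to the class of $\fb$, put $\sigma[\fa,\fr]:=[\fb^{-1}\fa,\fr]$. This action commutes with $\phi$ and is simply transitive on $\calS^+$. Let $\Delta$ be the function of lattices, homogeneous of degree $-12$, with $\Delta(\Z\tau+\Z)=\eta(\tau)^{24}$. For the three parts of the following classical theorem, see \cite[\S4]{Gross}, \cite[Chapter 12, \S2]{Lang}, and \cite[Lemma 9.3]{Cox}, respectively.

\begin{theorem}\label{CM}
The following hold.
\begin{enumerate}
\item Let $f$ be a modular function for $\Gamma_0(6)$ which is holomorphic on $\bbH$ and has rational Fourier coefficients at $\infty$. Then $f(z)\in\Omega_t$ and $\sigma(f(z))=f(\sigma z)$ for all $z\in\calS$ and $\sigma\in\Gal_\delta$.
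\item Let $\fl$ be a prime of $\calO$ above a rational prime which splits in $K$ and does not divide $t$. For every invertible fractional $\calO$-ideal $\fa$, the number $\Delta(\fa)/\Delta(\fl\fa)$ is an algebraic integer, and it generates the same ideal as $\fl^{12}$ in the ring of all algebraic integers.
\item The extension $\Omega_t/\Q$ is Galois, and conjugation by any element of $\Gal(\Omega_t/\Q)$ outside $\Gal_\delta$ acts on $\Gal_\delta$ by inversion.
\end{enumerate}
\end{theorem}

\section{Irreducibility of $\widehat H_\delta(x)$}\label{Irr}
Fix a prime $\fP$ of $\Omega_t$ above $\fp$, with valuation $\ord$ and valuation ring $\calR\subset\Omega_t$. All congruences in this section are modulo $\fP$. We first check that the formulas of Section \ref{Prelim} can be reduced at the points of $\calS$.

\begin{lemma}\label{units}
For all $z\in\calS$ and $k\in\Z$, the number $y(z)+k$ is a unit of $\calR$.
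\end{lemma}

\begin{proof}
By Theorem \ref{CM}(1) we have $y(z)\in\Omega_t$. Let $\tau$ represent $z=[\fa,\fr]$, and let $m\mid6$. Multiplying \eqref{lattices} by $m$ gives $\Z m\tau+\Z=\bar\fm\fa$, so
\[\eta(\tau)^{24}/\eta(m\tau)^{24}=\Delta(\fa)/\Delta(\bar\fm\fa).\]
By Theorem \ref{CM}(2), applied to each prime factor of $\bar\fm$, this number generates $\bar\fm^{12}$, which is prime to $\fp$. Both $y$ and $y-1$ are eta quotients of weight $0$, so $y(z)^{24}$ and $(y(z)-1)^{24}$ are products of integer powers of such numbers. Hence $y(z)$ and $y(z)-1$ are units. Every $y(z)+k$ is congruent to one of them.
\end{proof}

The next result yields the algebraicity of the values of $P$, the Galois action on them, and their residues, all from one linear system.

\begin{proposition}\label{congruence}
For all $z\in\calS$ and $\sigma\in\Gal_\delta$, we have $P(z)\in\calR$,
\[\sigma(P(z))=P(\sigma z),\qquad\text{and}\qquad P(z)\equiv y(z)+y(z)^{-1}.\]
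\end{proposition}

\begin{proof}
By Lemma \ref{units}, the numbers $y(z)^2-9$, $\lambda(y(z))$, and $\mu(y(z))$ are units. By \eqref{recursion} and Lemma \ref{maps}, the complex numbers $X_z=C(z)$ solve the square linear system
\begin{equation}\label{system}
\lambda(y(z))\,X_z-2\mu(y(z))\,X_{\phi z}=\frac{12}{y(z)^2-9}\qquad(z\in\calS),
\end{equation}
whose coefficients lie in $\calR$. Modulo $\fP$, its matrix is diagonal with nonzero diagonal entries. The determinant is therefore a unit. So the system has exactly one complex solution, and $C(z)\in\calR$ for every $z$.

Now apply $\sigma$ to \eqref{system}. Since $\sigma(y(z))=y(\sigma z)$ and $\sigma\phi=\phi\sigma$, the numbers $X_{\sigma z}:=\sigma(C(z))$ form a solution as well. By uniqueness, $\sigma(C(z))=C(\sigma z)$.

In \eqref{Py} we have $C(2\tau)=C(\phi z)\in\calR$, and for $y=y(z)$ the number
\[\frac{\mu'(y)}{\mu(y)}=\frac2{y-3}-\frac1y-\frac1{y-1}-\frac1{y-9}\]
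lies in $\calR$ and is congruent to $1/y$. Hence $P(z)\in\calR$ and $P(z)\equiv(y^2+1)/y$. Finally, \eqref{Py} expresses $P(z)$ as a fixed rational function over $\Q$ of $y(z)$ and $C(\phi z)$, so $\sigma(P(z))=P(\sigma z)$.
\end{proof}

To use this congruence, we need to know that the residue of $y(z)$ determines $z$. The reason is that $\phi$ acts on the values of $y$ like squaring, and so brings congruent values strictly closer together.

\begin{lemma}\label{separation}
The numbers $y(z)$, for $z\in\calS$, are pairwise incongruent.
\end{lemma}

\begin{proof}
Let $z\neq w$ be points of $\calS$, and put $y_1:=y(z)$ and $y_2:=y(w)$. Then $y_1\neq y_2$, because $y$ has degree one. By Lemma \ref{units}, the numbers $\rho_i:=(y_i-9)/(y_i-1)$ satisfy
\[\rho_i\equiv1\qquad\text{and}\qquad e:=\frac{\rho_1-\rho_2}{y_1-y_2}=\frac8{(y_1-1)(y_2-1)}\equiv0.\]
Hence \eqref{modeq} and Lemma \ref{maps} give
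\begin{align}
\frac{g(z)-g(w)}{y_1-y_2}&=\rho_1^2+y_2(\rho_1+\rho_2)e\equiv1,\label{isometry}\\
\frac{g(\phi z)-g(\phi w)}{y_1-y_2}&=(y_1+y_2)\rho_1+y_2^2e\equiv y_1+y_2.\label{contraction}
\end{align}
Choose $z\neq w$ so that $\ord(y_1-y_2)$ is as large as possible. If the lemma is false, then $y_1\equiv y_2$, and so $y_1+y_2\equiv0$. Applying \eqref{isometry} to the pair $\phi z\neq\phi w$ and \eqref{contraction} to the pair $z,w$, we get
\[\ord\bigl(y(\phi z)-y(\phi w)\bigr)=\ord\bigl(g(\phi z)-g(\phi w)\bigr)>\ord(y_1-y_2).\]
This contradicts the choice of $z$ and $w$.
\end{proof}

\begin{remark*}
Lemma \ref{separation} is an instance of the principle, going back to Deuring, that CM points remain distinct modulo a split prime not dividing the conductor. Versions of it are used in \cite{LR,OS}. For square-free $\delta$, Ono \cite[Proposition 3]{OnoParity} proves by Serre--Tate theory that the values of $g$ have distinct reductions, and he identifies the reductions of $g+g^{-1}$ with the roots modulo $2$ of a holomorphic class polynomial of level $6$. The direct argument above is the familiar contraction proof of the uniqueness of canonical lifts. For CM values as periodic points of a lift of Frobenius, see Morton \cite{Morton} and, for functions closely related to $y$, Akkarapakam and Morton \cite{AM}.
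\end{remark*}

\begin{proof}[Proof of Theorem \ref{main}]
The roots of $\widehat H_\delta$ are the numbers $P(z)\in\calR$ with $z\in\calS^+$. We claim that they are pairwise incongruent. Suppose that $z,w\in\calS^+$ and $P(z)\equiv P(w)$. By Proposition \ref{congruence},
\[\bigl(y(z)-y(w)\bigr)\bigl(y(z)-y(w)^{-1}\bigr)\equiv0.\]
The transformation law of $\eta$ gives $g(-\frac1{3\tau})=3^6/g(\tau)$, and \eqref{modeq} shows that $g\equiv y$ on $\calS$. Thus, by Lemma \ref{maps},
\[y(\iota w)\equiv g(\iota w)=3^6/g(w)\equiv y(w)^{-1}.\]
Lemma \ref{separation} now forces $z=w$ or $z=\iota w$. Since $\iota w\notin\calS^+$, the claim follows.

By the claim and Proposition \ref{congruence}, the roots are distinct and $\Gal_\delta$ permutes them simply transitively. Hence $\widehat H_\delta$ lies in $K[x]$ and is irreducible over $K$.

Its coefficients are also real. Indeed, $F$ has real Fourier coefficients, so Lemma \ref{identities} gives $\overline{P(\tau)}=P(-\bar\tau)=P(\frac1{6\bar\tau})$. The involution $\tau\mapsto\frac1{6\bar\tau}$ of $Y_0(6)$ sends $\tau_{[a,b,c]}$ to $\tau_{[6c,b,a/6]}$, and so it preserves $\calS^+$. Therefore $\widehat H_\delta$ lies in $\Q[x]$ and is irreducible over $\Q$. Its coefficients lie in $\Q\cap\calR$, so they have odd denominators. By the claim, its reduction modulo $2$ has no repeated root.

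It remains to find the splitting field. Let $N$ be the normal subgroup of $\Gal(\Omega_t/\Q)$ which fixes every root. It meets the normal subgroup $\Gal_\delta$ trivially, so it commutes with $\Gal_\delta$. If $N\neq1$, then Theorem \ref{CM}(3) shows that every ideal class is its own inverse, and in particular $\fp^2$ is principal. A generator $(r+s\sqrt\delta)/2$, with $r,s\in\Z$, satisfies $r^2+(24n-1)s^2=16$, so it equals $\pm2$. This is impossible, because $2\calO=\fp\bar\fp\neq\fp^2$. Hence $N=1$, and the splitting field is $\Omega_t$.
\end{proof}

\end{document}
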